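\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Prob}[1]{\mathbb P\left[ #1 \right]}

\title{One Set with More Sums Than Differences Yields Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two distinct numbers have one sum and two differences. For a finite set $S$, one therefore expects the sumset
\[
S+S:=\{x+y\colon x,y\in S\}
\]
to be smaller, as a rule, than the difference set
\[
S-S:=\{x-y\colon x,y\in S\}.
\]
Martin and O'Bryant~\cite{MO} discovered that the exceptions make up a positive proportion of the subsets of an interval. We give a short proof of their theorem, which shows that this abundance follows from the existence of a single exception.

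\begin{definition}
The \emph{imbalance} of a finite set $S$ is $\Delta(S):=|S+S|-|S-S|$. Following~\cite{MO}, we call $S$ \emph{sum-dominant}, \emph{difference-dominant}, or \emph{sum-difference-balanced} according as $\Delta(S)$ is positive, negative, or zero.
\end{definition}

\begin{theorem}[Martin and O'Bryant]\label{thm.main}
There is a constant $c>0$ such that every arithmetic progression of length $n\ge15$ has more than $c2^n$ sum-dominant subsets, more than $c2^n$ difference-dominant subsets, and more than $c2^n$ sum-difference-balanced subsets.
\end{theorem}

All that we need to know about the three types is that each occurs among the subsets of $\{0,\dots,14\}$. The standard examples will do.

\begin{example}
The set $\{0\}$ has imbalance $0$. The set $\{0,1,3\}$ has six sums and seven differences, so its imbalance is $-1$. The set $A=\{0,2,3,4,7,11,12,14\}$, usually attributed to Conway, has imbalance $26-25=1$: its sums are the integers from $0$ to $28$ other than $1$, $20$, $27$, and its positive differences are the integers from $1$ to $14$ other than $6$, $13$.
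\end{example}

The three assertions of Theorem~\ref{thm.main} are then instances of one statement: an imbalance that occurs once occurs a positive proportion of the time.

\begin{theorem}\label{thm.one.many}
Let $A$ be a nonempty finite set of integers, and put $\ell=\max A-\min A$ and $k=\max\{\ell,30\}$. Every arithmetic progression of length $n>\ell$ has more than $2^{n-2\ell-2k-1}$ subsets $S$ with $\Delta(S)=\Delta(A)$.
\end{theorem}

The proof has two steps. A random subset of an interval that begins and ends with a long block of consecutive elements usually has every possible sum and difference (Lemma~\ref{lem.full}). Attaching a copy of $A$ to each end of such a set produces a set with the same imbalance as $A$, whatever $A$ may be (Lemma~\ref{lem.glue}). The reason is that the upper halves of $A+A$ and $A-A$ reappear at one end of the new sumset and difference set, the lower halves reappear at the other end, and nothing is missing in between.

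The plan of prescribing the two ends, or fringes, of a set and choosing the rest at random comes from~\cite{MO}. The proof there designs and checks a pair of fringes for each type, and it controls the middle by four lemmas and two propositions on probabilities conditioned on the fringes. He, Daniewski, and Miller~\cite{HDM}, who treat a more general Markov model, replace the exact probabilities by counts of disjoint representations. They too use three pairs of fringes, along with a conditional estimate that is split into cases for sums and for differences. For sum-dominant sets alone, Zhao~\cite{ZhaoBallot} attaches a specific pair of fringes to a set with no missing sums. Khan~\cite[Appendix~B]{Khan} obtains a positive proportion by that route, using solid end blocks and a union bound adapted from~\cite{MO,LMO}. Our Lemma~\ref{lem.full} combines these known ideas, arranged so that one argument covers sums and differences.

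The main simplification is Lemma~\ref{lem.glue}. With it there are no fringes to design or check, the three types need no separate arguments, and the one probability estimate makes no reference to the type being counted. Its closest precursor is Case~I in Hegarty's proof of~\cite[Theorem~8]{Hegarty}, where both fringes are derived from one specially constructed set with no missing sums and are bordered by solid blocks. Miller, Orosz, and Scheinerman~\cite{MOS} also grow many sum-dominant sets from one, by cutting it in two and inserting a middle; their starting set must have all of its middle sums and differences. Using two whole copies of $A$ removes the need for any such hypothesis.

We obtain Theorem~\ref{thm.main} with $c=2^{-89}$, with no computer calculation and no appeal to other results. This value is far smaller than the $2\times10^{-7}$ found in~\cite{MO}, and Zhao~\cite{ZhaoMissing} has shown that the proportion of sum-dominant sets tends to a limit exceeding $4.28\times10^{-4}$.

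\section{Sums and differences in sets with solid ends}

When $b-a$ is a nonnegative integer, we write $[a,b]:=\{a,a+1,\dots,b\}$. In order to treat sums and differences together, we center our intervals at the origin. Thus an interval with $N$ elements is $[-m,m]$, where $m=(N-1)/2$ may be half an odd integer; the sums and differences of its elements are in any case the integers in $[-2m,2m]$. A statement containing $\pm$ is to be read once with $+$ throughout and once with $-$ throughout.

\begin{definition}
Let $k$ be a positive integer with $2k\le 2m+1$. A set $R\subseteq[-m,m]$ is \emph{$k$-full} if it contains the $k$ smallest and the $k$ largest elements of $[-m,m]$ and satisfies $R+R=R-R=[-2m,2m]$.
\end{definition}

\begin{lemma}\label{lem.full}
Let $k\ge30$ and $N=2m+1\ge2k$ be integers. Then more than $2^{N-2k-1}$ subsets of $[-m,m]$ are $k$-full.
\end{lemma}

\begin{proof}
Let $E$ consist of the $k$ smallest and the $k$ largest elements of $[-m,m]$, and choose $R$ uniformly from the $2^{N-2k}$ subsets of $[-m,m]$ that contain $E$. Fix a sign and an integer $z\in[-2m,2m]$. The equation $x\pm y=z$ has exactly $r:=N-|z|$ solutions with $x,y\in[-m,m]$.

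If $r<2k$, then $|z|$ is a sum of two elements of $[m-k+1,m]$. Since $E=-E$, it follows that $z\in E\pm E\subseteq R\pm R$.

Suppose instead that $r\ge2k\ge60$. Either coordinate of a solution determines the other, so a solution $(x,y)$ has a number in common with at most two other solutions, one of the form $(y,\cdot)$ and one of the form $(\cdot,x)$. Choosing greedily, we find at least $r/3$ solutions for which the sets $\{x,y\}$ are pairwise disjoint. The corresponding events $\{x,y\}\subseteq R$ are independent, and each has probability at least $1/4$. Hence
\[
\Prob{z\notin R\pm R}\le\big(\tfrac34\big)^{r/3}.
\]
Each value of $r$ arises from at most four choices of the sign and $z$. Since $(3/4)^4<1/3$, the probability that $R$ is not $k$-full is at most
\[
4\sum_{r\ge60}\big(\tfrac34\big)^{r/3}
\le12\sum_{j\ge20}\big(\tfrac34\big)^{j}
=48\big(\tfrac34\big)^{20}<\frac{48}{3^5}<\frac12.\qedhere
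\]
\end{proof}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.one.many}}

We now attach the two copies of $A$, each of which shares one endpoint with the set between them.

\begin{lemma}\label{lem.glue}
Let $\ell\ge0$ be an integer, and let $A\subseteq[-\ell/2,\ell/2]$ contain both $-\ell/2$ and $\ell/2$. Let $R\subseteq[-m,m]$ be $k$-full for some $k\ge\ell$. Put $p:=m+\ell/2$ and
\[
S:=(A-p)\cup R\cup(A+p)\subseteq[-m-\ell,m+\ell].
\]
Then $|S\pm S|=4p+|A\pm A|$. In particular, $\Delta(S)=\Delta(A)$.
\end{lemma}

\begin{proof}
First, $S\pm S$ contains all $4p+1$ integers $z$ with $|z|\le2p=2m+\ell$. Those with $|z|\le2m$ lie in $R\pm R$. For the others, we have $|z|=x+y$ with $x=m+\ell$ and $y\in[m-\ell+1,m]$, and all four of $x$, $-x$, $y$, $-y$ belong to $S$.

Next, suppose that $x,y\in S$ and $|x\pm y|>2m+\ell$. As $|x|$ and $|y|$ are at most $m+\ell$, both must exceed $m$, and so $x$ and $y$ belong to the subset $B:=A+\{-p,p\}$ of $S$. Outside $[-2p,2p]$, therefore, $S\pm S$ agrees with
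\[
B\pm B=(A\pm A)+\{-2p,0,2p\}.
\]
Since $A\pm A\subseteq[-2p,2p]$, the elements of $B\pm B$ outside $[-2p,2p]$ are precisely the numbers $a+2p$ for positive $a\in A\pm A$ and the numbers $a-2p$ for negative $a\in A\pm A$. The two endpoints of $A$ ensure that $0\in A\pm A$, so there are $|A\pm A|-1$ such elements. Adding the two counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.one.many}]
Translations and nonzero dilations preserve imbalance. We may thus assume that the progression is $P=[-(n-1)/2,(n-1)/2]$ and that $A$ has endpoints $-\ell/2$ and $\ell/2$.

If $\ell<n<2\ell+2k$, then $2^{n-2\ell-2k-1}<1$, and it is enough that $P$ contains a translate of $A$.

If $n\ge2\ell+2k$, define $m$ by $2m+1=n-2\ell$, so that $P=[-m-\ell,m+\ell]$. Lemma~\ref{lem.full} supplies more than $2^{n-2\ell-2k-1}$ sets $R\subseteq[-m,m]$ that are $k$-full, and Lemma~\ref{lem.glue} turns each of them into a set $S\subseteq P$ with $\Delta(S)=\Delta(A)$. These sets $S$ are distinct, because $R=S\cap[-m,m]$.
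\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Apply Theorem~\ref{thm.one.many} to the three sets in the example of the introduction. Each has $\ell\le14<n$ and $k=30$, so each of the imbalances $0$, $-1$, and $1$ is attained by more than $2^{n-89}$ subsets of the progression.
\end{proof}

\section{Sets with other imbalances}

It follows from Hegarty's work~\cite[Theorem~8]{Hegarty} that every integer is the imbalance of a positive proportion of the subsets of a long interval. Theorem~\ref{thm.one.many} reduces this fact, too, to finding one example, and it provides an explicit proportion.

\begin{corollary}
Let $t$ be an integer. Every arithmetic progression of length $n>17|t|$ has more than $2^{n-68|t|-61}$ subsets of imbalance $t$.
\end{corollary}

\begin{proof}
By~\cite[Theorem~4]{MO}, some subset $A$ of $\{0,\dots,17|t|\}$ has imbalance $t$; for $t=0$ we take $A=\{0\}$. In Theorem~\ref{thm.one.many} we then have $\ell\le17|t|$ and $k\le17|t|+30$.
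\end{proof}

\end{document}
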